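\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\G}{\mathsf G}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf U}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Geometric limits through logarithms]{Geometric limits of cyclic groups in rank one through logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maloni and Pozzetti showed that an algebraically convergent sequence of convex-cocompact cyclic groups can have geometric limit $\bZ^{l+1}$, for $l\le k/2$ in $\SO_0(1,k+1)$ and for $l\le k$ in $\SU(1,k+1)$. We give a short proof, in which a single argument identifies the limit in both groups. Its only analytic input is the continuity of the matrix exponential and logarithm. We then use the same method to recover their results on the possible limits in $\SO_0(1,k+1)$ and on limits of free groups.
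\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence of discrete and faithful representations $\rho_n$ of a group $\Gamma$ in a Lie group $\G$ can converge in two senses. It converges \emph{algebraically} if the homomorphisms have a pointwise limit $\rho_\infty$, and \emph{geometrically} if their images have a Chabauty limit $\Gamma_G$. When both limits exist, $\Gamma_G$ contains $\rho_\infty(\Gamma)$. J{\o}rgensen \cite{Jor} discovered that the inclusion can be strict, already for $\Gamma=\bZ$ and $\G=\SO_0(1,3)$. The purpose of this article is to give a short proof of the following extension of his example, which is the main theorem of Maloni and Pozzetti \cite{MP}.

\begin{introthm}[{\cite[Theorem 1]{MP}}]\label{t.1}
Let $\G=\SO_0(1,k+1)$ and $1\le l\le\lfloor k/2\rfloor$, or let $\G=\SU(1,k+1)$ and $1\le l\le k$. Then some sequence of convex-cocompact representations $\rho_n\colon\bZ\to\G$ converges algebraically to a discrete and faithful representation, and geometrically to a discrete group isomorphic to $\bZ^{l+1}$.
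\end{introthm}

The proof in \cite{MP}, the only earlier one that we know of, has three stages, each carried out separately for the two families of groups. Taylor expansions show that the limit of an explicit sequence contains $\bZ^{l+1}$. A study of fundamental domains extends the sequence to representations of a free group, so that a general theorem on limits of non-elementary groups gives discreteness. Finally, an upper bound on the rank determines the isomorphism type. We replace all three stages by Proposition \ref{p.main}, which computes the limit directly.

The other results of \cite{MP} are therefore no longer needed for Theorem \ref{t.1}, but they also have short proofs from this point of view. The next two concern the possible limits in the real case.

\begin{introthm}[{\cite[Theorem 2]{MP}}]\label{t.2}
A discrete geometric limit of convex-cocompact cyclic subgroups of $\SO_0(1,k+1)$ has rank at most $\lfloor k/2\rfloor+1$.
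\end{introthm}

\begin{introthm}[{\cite[Theorem 4.6]{MP}}]\label{t.3}
Let $N\cong\bR^k$ be the unipotent radical of the stabilizer of a boundary point in $\SO_0(1,k+1)$. Every non-trivial discrete subgroup $\Delta<N$ of rank at most $\lfloor k/2\rfloor+1$ is the geometric limit of an algebraically convergent sequence of convex-cocompact representations of $\bZ$.
\end{introthm}

The introduction of \cite{MP}, in the version that we cite, announces Theorem \ref{t.3} for all discrete torsion-free abelian groups of such rank, while the proof there treats subgroups of $N$. Example \ref{ex.screw} shows that the broader statement fails.

The last result concerns free groups. It is stated in \cite{MP} with the limit $\bZ^2*\bZ$, which is the case $l=1$.

\begin{introthm}[{cf.\ \cite[Theorem 4]{MP}}]\label{t.4}
For large $n$, the representations constructed for Theorem \ref{t.1} extend from $\langle a\rangle$ to convex-cocompact representations $\varrho_n\colon F_2=\langle a,b\rangle\to\G$ which converge algebraically and geometrically. The geometric limit is discrete, is isomorphic to $\bZ^{l+1}*\bZ$, and strictly contains the image of the algebraic limit.
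\end{introthm}

The main idea is to start from the logarithms of the cyclic group instead of its generator. We take $l+1$ commuting one-parameter groups, $l$ of them periodic, which converge to independent unipotent ones. After a small perturbation of their infinitesimal generators, each time-one map is a power of the previous one. The perturbed generators thus span a lattice of rank $l+1$ whose exponential is cyclic. These lattices converge by construction, and the continuity of the logarithm shows that the cyclic groups have no unexpected limit points.

Several ingredients have predecessors. Our real sequence is that of \cite{MP} up to conjugacy, and our complex sequence is a variant of theirs. For $\PSL(2,\bC)$, the passage to a lattice of logarithms is well known; see Section \ref{s.jor}. Limits of Lie algebras in a Grassmannian, which we use for Theorem \ref{t.2}, are a standard tool for limits of connected groups \cite{Hae,CDW}.

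\subsection*{Outline of the paper}
Section \ref{s.back} fixes the notation. Section \ref{s.main} contains the entire proof of Theorem \ref{t.1}. Theorems \ref{t.2} and \ref{t.3} are proved in Section \ref{s.class}, and Theorem \ref{t.4} in Section \ref{s.free}.

\section{Background}\label{s.back}

\subsection{Real and complex hyperbolic spaces}
We use the matrix model of \cite{MP}; see also \cite{CG}. Let $\bF\in\{\bR,\bC\}$, and equip $\bF^{k+2}$, with basis $e_0,\dots,e_{k+1}$, with the form
\[
\Psi(z,w)=\bar z_0w_{k+1}+\bar z_{k+1}w_0-\sum_{j=1}^k\bar z_jw_j .
\]
Hyperbolic space is the set of positive lines. Let $\widehat\G$ be the identity component of the group preserving $\Psi$, that is, $\SO_0(1,k+1)$ or $\U(1,k+1)$. An element of $\widehat\G$ is \emph{loxodromic} if it is conjugate to a scalar multiple of $\diag(e^y,A,e^{-y})$, with $y\in\bR\setminus\{0\}$ and $A$ unitary. For $\bF=\bR$ the scalar is $1$ and $A\in\SO(k)$. A representation $\rho$ of $\bZ$ is convex-cocompact precisely when $\rho(1)$ is loxodromic.

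For $v\in\bF^k$ and $\omega\in\bF$ with $\Re\omega=0$, put
\begin{equation}\label{e.N}
\nu(v,\omega)=\begin{bmatrix}0&v^*&\omega\\0&0&v\\0&0&0\end{bmatrix},
\qquad\text{so that}\qquad
\exp\nu(v,\omega)=\begin{bmatrix}1&v^*&\frac12|v|^2+\omega\\0&\Id&v\\0&0&1\end{bmatrix}.
\end{equation}
The matrices $\nu(v,\omega)$ form a real vector space $\mathfrak n$, which $\exp$ maps homeomorphically onto a closed subgroup $N$, the unipotent radical of the stabilizer of $[e_0]$. Write $u_x=\exp\nu(x,0)$. Matrix multiplication gives
\begin{equation}\label{e.group}
u_x^{-1}\diag(e^y,A,e^{-y})\,u_x=
\begin{bmatrix}e^y&x^*(e^y-A)&|x|^2\cosh y-x^*Ax\\0&A&(A-e^{-y})x\\0&0&e^{-y}\end{bmatrix}.
\end{equation}

For $l$ as in Theorem \ref{t.1}, we regard $\bC^l$ as the span of the first $2l$ coordinates of $\bR^k$, or of the first $l$ coordinates of $\bC^k$. We denote by $f_1,\dots,f_l$ the standard basis of $\bZ^l\subset\bR^l\subset\bC^l$. For $\theta\in\bR^l$, let $D_\theta$ be the endomorphism of $\bF^k$ which multiplies the $j$-th coordinate of $\bC^l$ by $2\pi i\theta_j$ and vanishes on the orthogonal complement of $\bC^l$. For $x\in\bR^l$ and $y\in\bR$, the infinitesimal form of \eqref{e.group} is
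\begin{equation}\label{e.alg}
Y_x(\theta,y):=u_x^{-1}\diag(y,D_\theta,-y)\,u_x=\diag(y,D_\theta,-y)+\nu(v,\omega),
\end{equation}
where $v\in\bC^l$ and $\omega$ are given by
\[
v_j=(y+2\pi i\theta_j)x_j,\qquad
\omega=-x^*D_\theta x=\begin{cases}0&\text{if }\bF=\bR,\\-2\pi i\sum_j\theta_jx_j^2&\text{if }\bF=\bC.\end{cases}
\]
For fixed $x$, the matrices $Y_x(\theta,y)$ commute, depend linearly on $(\theta,y)$, and exponentiate into $\widehat\G$. Moreover $\exp Y_x(\theta,0)=\Id$ for $\theta\in\bZ^l$.

\subsection{Geometric convergence and the logarithm}
Closed subgroups $\Gamma_n$ converge \emph{geometrically} to $\Gamma_G$ if each element of $\Gamma_G$ is the limit of a sequence $\gamma_n\in\Gamma_n$, and every accumulation point of any sequence $\gamma_n\in\Gamma_n$ lies in $\Gamma_G$.

Let $\mathcal U$ be the open set of square matrices with no eigenvalue in $(-\infty,0]$. The principal logarithm
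\[
\log g=\int_0^1(g-\Id)\bigl(\Id+t(g-\Id)\bigr)^{-1}dt
\]
is continuous on $\mathcal U$. It satisfies $\exp\log g=g$, and $\log\exp Z=Z$ whenever the eigenvalues of $Z$ have imaginary parts in $(-\pi,\pi)$. Both identities are clear for matrices diagonalizable over $\bC$, and follow in general by density. Throughout, $\|\cdot\|$ is the Euclidean operator norm.

\subsection{The classical example in $\SO_0(1,3)$}\label{s.jor}
The following description of J{\o}rgensen's example serves only as motivation. Send $w\in\bC$ to the M\"obius transformation $z\mapsto e^{w/n}(z+n)-n$. This is a homomorphism with kernel $2\pi in\bZ$, and as $n\to\infty$ the image of $w$ tends to the translation by $w$. The lattice spanned by $2\pi i+1/n$ and $1$ tends to $2\pi i\bZ+\bZ$. Its image is nevertheless cyclic, because $n(2\pi i+1/n)-1$ lies in the kernel.

Limits of cyclic subgroups of $\PSL(2,\bC)$ were studied by J{\o}rgensen and Marden \cite{JM} and by McMullen \cite{McM}. The treatments closest to ours are those of Ito \cite[Theorem 3.3]{Ito}, who reduces complex lengths modulo $2\pi i$ and shows that certain integer coordinates stabilize, and of Baik and Clavier \cite[Section 3]{BC}, who express the limit through rescaled groups of logarithms. The proof of Proposition \ref{p.main}(b) is a matrix version of this idea.

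\section{J{\o}rgensen examples in $\SO_0(1,k+1)$ and $\SU(1,k+1)$}\label{s.main}

We first give the construction for both fields at once, and then choose its parameters in each case.

\subsection{Lattices with cyclic exponential}
Suppose that for each $n$ we are given
\begin{itemize}
\item a point $x_n\in\bR^l$, all of whose coordinates tend to infinity with $n$;
\item a basis $p_{1,n},\dots,p_{l,n}$ of $\bZ^l$;
\item positive integers $m_{1,n},\dots,m_{l,n}$, each tending to infinity with $n$;
\item a vector $\alpha_n\in\bR^l$ and a real number $\tau_n>0$.
\end{itemize}
We associate to these data the commuting matrices
\[
X_{j,n}=Y_{x_n}(p_{j,n}/m_{j,n},0)\quad(1\le j\le l),\qquad X_{l+1,n}=Y_{x_n}(\alpha_n,\tau_n).
\]

\begin{prop}\label{p.main}
Assume that $X_{j,n}\to X_j$, where $X_1,\dots,X_{l+1}\in\mathfrak n$ are linearly independent over $\bR$. Then $\sigma(q)=\exp\sum_jq_jX_j$ is a discrete and faithful representation of $\bZ^{l+1}$. Furthermore, there are loxodromic elements $g_n\in\widehat\G$ and homomorphisms $\pi_n\colon\bZ^{l+1}\to\bZ$, with $\pi_n(1,0,\dots,0)=1$, such that:
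\begin{enumerate}
\item[(a)] $g_n^{\pi_n(q)}\to\sigma(q)$ for every $q\in\bZ^{l+1}$;
\item[(b)] if powers $g_n^{d_n}$ are bounded along a subsequence, then along a further subsequence $d_n=\pi_n(q)$ for a fixed $q\in\bZ^{l+1}$.
\end{enumerate}
In particular $g_n\to\exp X_1$, and $\langle g_n\rangle$ converges geometrically to $\sigma(\bZ^{l+1})$.
\end{prop}

\begin{proof}
The $X_j$ commute, being limits of commuting matrices. The first assertion follows because $\exp\colon\mathfrak n\to N$ is a homeomorphism.

Define, by descending induction on $j$,
\[
B_{l+1,n}=X_{l+1,n},\qquad B_{j,n}=X_{j,n}+B_{j+1,n}/m_{j,n}.
\]
Then $B_{j,n}\to X_j$ for every $j$, and
\begin{equation}\label{e.rel}
m_{j,n}B_{j,n}-B_{j+1,n}=Y_{x_n}(p_{j,n},0)\qquad(1\le j\le l).
\end{equation}
The element $g_n=\exp B_{1,n}$ is loxodromic, since the parameter $y$ of $B_{1,n}$ equals $\tau_n/(m_{1,n}\cdots m_{l,n})\ne0$. Exponentiating \eqref{e.rel} gives $\exp B_{j+1,n}=(\exp B_{j,n})^{m_{j,n}}$, and hence
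\begin{equation}\label{e.pi}
\exp\sum_{j=1}^{l+1}q_jB_{j,n}=g_n^{\pi_n(q)},\qquad\text{where }\ \pi_n(q)=\sum_{j=1}^{l+1}q_j\prod_{r<j}m_{r,n}.
\end{equation}
This proves (a).

For (b), pass to a subsequence along which $g_n^{d_n}$ converges to some $g$. By \eqref{e.rel}, the group $\Lambda_n=\sum_j\bZ B_{j,n}$ contains $Y_{x_n}(\bZ^l,0)$. Subtracting a suitable element of the latter from $d_nB_{1,n}$, we can write
\[
g_n^{d_n}=\exp Z_n,\qquad Z_n=Y_{x_n}(\theta_n,y_n)\in\Lambda_n,\qquad\theta_n\in[-\tfrac12,\tfrac12]^l.
\]
The last column of \eqref{e.group} shows that $(e^{2\pi i\theta_{j,n}}-e^{-y_n})x_{j,n}$ is bounded for each $j$. Since $x_{j,n}\to\infty$, we get $e^{2\pi i\theta_{j,n}}-e^{-y_n}\to0$, so $y_n\to0$ and $\theta_n\to0$. Thus the eigenvalues of $Z_n$ tend to $0$, and those of $g$ are all equal to $1$. For large $n$ we therefore have
\[
Z_n=\log g_n^{d_n}\longrightarrow\log g .
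\]
As the $B_{j,n}$ converge to linearly independent matrices, the integer coordinates of $Z_n$ with respect to them are bounded. Along a subsequence they equal a fixed $q$. Since $g_n$ has infinite order, \eqref{e.pi} gives $d_n=\pi_n(q)$.
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem \ref{t.1} for $\SO_0(1,k+1)$]
Take $x_n=(n,\dots,n)$, $(\alpha_n,\tau_n)=(0,1/n)$, $p_{j,n}=f_j$ and $m_{j,n}=n$. By \eqref{e.alg}, the limits are
\[
X_j=\nu(2\pi if_j,0)\quad(1\le j\le l),\qquad X_{l+1}=\nu(f_1+\dots+f_l,0).
\]
They are linearly independent over $\bR$. By Proposition \ref{p.main}, the representations $\rho_n(d)=g_n^d$ have the required properties.
\end{proof}

\subsection{The complex case}

\begin{proof}[Proof of Theorem \ref{t.1} for $\SU(1,k+1)$]
Keep $x_n=(n,\dots,n)$ and $(\alpha_n,\tau_n)=(0,1/n)$, and take
\[
p_{1,n}=f_1,\quad m_{1,n}=n^2,\qquad p_{j,n}=f_j-f_1,\quad m_{j,n}=n\quad(2\le j\le l).
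\]
By \eqref{e.alg}, the limits are
\begin{gather*}
X_1=\nu(0,-2\pi i),\qquad X_j=\nu(2\pi i(f_j-f_1),0)\quad(2\le j\le l),\\
X_{l+1}=\nu(f_1+\dots+f_l,0).
\end{gather*}
They are again independent over $\bR$, so Proposition \ref{p.main} provides $g_n\in\U(1,k+1)$.

It remains to correct the determinant. Choose scalars $\zeta_n$ of modulus one with $\det(\zeta_ng_n)=1$, and set $\rho_n(d)=(\zeta_ng_n)^d$. After passing to a subsequence, the characters $q\mapsto\zeta_n^{\pi_n(q)}$ of $\bZ^{l+1}$ converge to a character $\chi$. By (a), $\rho_n(\pi_n(q))\to\sigma'(q):=\chi(q)\sigma(q)$. Scalars of modulus one do not affect boundedness, so by (b) every accumulation point of a sequence $\rho_n(d_n)$ has the form $\sigma'(q)$. Thus the geometric limit is $\sigma'(\bZ^{l+1})$, and the algebraic limit is the restriction of $\sigma'$ to the first factor. Finally, $\sigma'$ is discrete and faithful because $\|\sigma'(q)\|=\|\sigma(q)\|\to\infty$ as $q\to\infty$.
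\end{proof}

\section{The possible limits in $\SO_0(1,k+1)$}\label{s.class}

In this section $\bF=\bR$. The bound on the rank comes from the following observation.

\begin{lemma}\label{l.log}
Let $\Gamma_G$ be a geometric limit of convex-cocompact cyclic groups $\Gamma_n<\SO_0(1,k+1)$. There is a real vector space $\mathfrak v$ of commuting matrices, of dimension $\lfloor k/2\rfloor+1$, which contains $\log\gamma$ for every $\gamma\in\Gamma_G\cap\mathcal U$.
\end{lemma}

\begin{proof}
Let $l=\lfloor k/2\rfloor$. Every element of $\SO(k)$ is conjugate to some $\exp D_\theta$. Hence $\Gamma_n\subset\exp\mathfrak h_n$ for a conjugate $\mathfrak h_n$ of the $(l+1)$-dimensional space $\{\diag(y,D_\theta,-y)\}$. Along a subsequence, $\mathfrak h_n$ converges in the Grassmannian to a space $\mathfrak v$ of commuting matrices. Let $\gamma\in\Gamma_G\cap\mathcal U$ be the limit of $\gamma_n\in\Gamma_n$. For large $n$ we have $\gamma_n\in\mathcal U$, so the parameters $\theta_j$ of $\gamma_n$ can be chosen in $(-\frac12,\frac12)$. Then $\log\gamma_n\in\mathfrak h_n$, and $\log\gamma\in\mathfrak v$ by continuity.
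\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2}]
The limit $\Gamma_G$ is abelian. Suppose that $\gamma_1,\dots,\gamma_r\in\Gamma_G$ generate a copy of $\bZ^r$. Every invertible matrix has a positive power in $\mathcal U$: choose the exponent so that all eigenvalues with argument in $\pi\mathbf Q$ become positive. We may therefore assume that $\gamma_j\in\mathcal U$. The homomorphism $\exp\colon\mathfrak v\to\SO_0(1,k+1)$ sends $\sum_jq_j\log\gamma_j$ to $\prod_j\gamma_j^{q_j}$. Since $\Gamma_G$ is discrete, the $\log\gamma_j$ generate a discrete copy of $\bZ^r$ in $\mathfrak v$. Hence $r\le\dim\mathfrak v$.
\end{proof}

For Theorem \ref{t.3} we put a basis of $\Delta$ in triangular form, as is done in \cite{MP}, and apply Proposition \ref{p.main} once more.

\begin{proof}[Proof of Theorem \ref{t.3}]
We may assume that the boundary point is $[e_0]$. Write $\Delta=\langle u_{v_1},\dots,u_{v_{l+1}}\rangle$, with $v_1,\dots,v_{l+1}\in\bR^k$ linearly independent and $2l\le k$.

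If $l=0$, let $\rho_n(1)$ be the matrix \eqref{e.group} with $x=nv_1$, $y=1/n$ and $A=\Id$. It tends to $u_{v_1}$. The last column of $\rho_n(d_n)$ contains $n(1-e^{-d_n/n})v_1$, which is bounded only if $d_n$ is. So the geometric limit is $\Delta$.

Now let $l\ge1$. The vectors $if_1,\dots,if_l,f_l$ are orthonormal in $\bR^k$. By the Gram--Schmidt process, after conjugating by $\diag(1,A,1)$ with $A$ orthogonal, we may assume that
\[
v_j=2\pi i\sum_{r\le j}c_{rj}f_r\quad(1\le j\le l),\qquad v_{l+1}=cf_l+2\pi i\sum_{r\le l}c_{r,l+1}f_r,
\]
with real coefficients and $c_{jj},c>0$. Take $x_n=(n,n^2,\dots,n^l)$ and
\begin{gather*}
p_{j,n}=f_j+\sum_{r<j}\left\lfloor\frac{n^{j-r}c_{rj}}{c_{jj}}\right\rfloor f_r,\qquad
m_{j,n}=\left\lceil\frac{n^j}{c_{jj}}\right\rceil,\\
\alpha_n=\sum_{r\le l}\frac{c_{r,l+1}}{n^r}f_r,\qquad\tau_n=\frac c{n^l}.
\end{gather*}
The $p_{j,n}$ form a basis of $\bZ^l$, since their matrix is unitriangular. For $r\le j$, the $r$-th coordinate of $p_{j,n}/m_{j,n}$, multiplied by $n^r$, tends to $c_{rj}$. Thus \eqref{e.alg} gives $X_{j,n}\to\nu(v_j,0)$ for $j\le l$, and likewise for $j=l+1$. Proposition \ref{p.main} concludes the proof.
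\end{proof}

Outside $N$, the condition on the rank is not sufficient.

\begin{example}\label{ex.screw}
Let $k=5$, let $R\in\SO(5)$ be the rotation by $2\pi/3$ in the plane of $e_1,e_2$, and put $\gamma=\diag(1,R,1)\,u_{e_5}$. The group $\Delta=\langle u_{e_3},u_{e_4},\gamma\rangle$ is discrete and isomorphic to $\bZ^3$, and $3=\lfloor k/2\rfloor+1$. The logarithms of $u_{e_3}$, $u_{e_4}$ and $\gamma^3=u_{3e_5}$ are independent elements of $\mathfrak n$, while $\gamma\in\mathcal U$ and $\log\gamma\notin\mathfrak n$. These four logarithms are thus linearly independent. By Lemma \ref{l.log}, $\Delta$ is not a geometric limit of convex-cocompact cyclic subgroups of $\SO_0(1,6)$.
\end{example}

\section{Limits of free groups}\label{s.free}

Let $(\rho_n)$ be one of the sequences of Section \ref{s.main}, and let $\Delta\cong\bZ^{l+1}$ be its geometric limit. As in \cite{MP}, where the idea is credited to Thurston, we adjoin a fixed hyperbolic element. In place of fundamental domains we use a ping-pong argument in the style of Tits \cite{Tits}. It rests on an estimate for the upper right entry $s(\gamma)=\Psi(e_{k+1},\gamma e_{k+1})$.

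\begin{lemma}\label{l.corner}
There is $c>0$ such that $|s(\gamma)|\ge2c\|\gamma\|$ for all large $n$ and all $\gamma\in\rho_n(\bZ)\setminus\{\Id\}$.
\end{lemma}

\begin{proof}
Scalars of modulus one play no role, so we consider $\gamma=g_n^d$ with $d\ne0$. This matrix has the form \eqref{e.group} with $|x|\ge1$. Writing $s=s(\gamma)$, we have
\[
\cosh y-1\le\Re s,\qquad|x^*(e^y-A)|^2=2e^y\,\Re s,\qquad|(A-e^{-y})x|^2=2e^{-y}\,\Re s.
\]
Hence all entries of $\gamma$ have modulus at most $2(1+|s|)$, and it suffices to bound $|s|$ away from zero for large $n$. Suppose that $s(g_n^{d_n})\to0$ along a subsequence, with $d_n\ne0$. Then $g_n^{d_n}$ is bounded, and Proposition \ref{p.main} gives $q\ne0$ with $s(\sigma(q))=0$. This is impossible, since by \eqref{e.N} the only zero of $s$ in $N$ is the identity.
\end{proof}

We also use the standard fact that, in rank one, a representation of $F_2$ is convex-cocompact if and only if its orbit map is a quasi-isometric embedding (see for instance \cite{GW}). For $o=[e_0+e_{k+1}]$, the distance from $o$ to $go$ is proportional to $\log\|g\|$. So the condition says that norms grow exponentially with word length.

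\begin{proof}[Proof of Theorem \ref{t.4}]
Discard the finitely many $n$ for which Lemma \ref{l.corner} fails, and let $S=\bigcup_n\rho_n(\bZ)\setminus\{\Id\}$. Let $W$ be the set of non-zero vectors whose direction lies in a small open neighbourhood of $[e_{k+1}]$. If the neighbourhood is small enough, the lemma gives
\begin{equation}\label{e.cone}
|\Psi(\xi',\gamma\xi)|\ge c\,\|\gamma\|\,|\xi'|\,|\xi|\qquad(\xi,\xi'\in W,\ \gamma\in S).
\end{equation}
Fix null vectors $\xi_\pm\in W$ with $\Psi(\xi_+,\xi_-)=1$. For $t>1$, let $h\in\G$ multiply $\xi_\pm$ by $t^{\pm1}$ and fix their $\Psi$-orthogonal complement pointwise. For $d\ge1$ we have
\[
h^{\pm d}z=t^d\,\Psi(\xi_\mp,z)\,\xi_\pm+O(|z|),
\]
with a constant independent of $t$ and $d$. Apply this to $z=\gamma\xi$. By \eqref{e.cone}, the ratio of the error to the main term is uniformly $O(1/t)$. We can therefore fix $t$ so large that
\[
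h^d\gamma\xi\in W\quad\text{and}\quad|h^d\gamma\xi|\ge2^{|d|}\|\gamma\|\,|\xi|\qquad(\xi\in W,\ \gamma\in S,\ d\ne0).
\]

Consider a product $w=\gamma_0h^{d_1}\gamma_1\cdots h^{d_r}\gamma_r$ with $d_j\ne0$ and $\gamma_j\in\rho_n(\bZ)$, where only $\gamma_0$ and $\gamma_r$ may be trivial. If $r\ge1$, multiply $w$ on the left by $h$ when $\gamma_0\ne\Id$, and on the right by $\rho_n(1)$ when $\gamma_r=\Id$. The result is a product of blocks $h^d\gamma$ as above. Applying it to a vector of $W$, we obtain
\begin{equation}\label{e.growth}
C\|w\|\ge\prod_{j=1}^r2^{|d_j|}\prod_{j=0}^r\|\gamma_j\|,\qquad C=\|h\|\sup_n\|\rho_n(1)\|.
\end{equation}
All elements of $\G$ have norm at least $1$, so this also holds for $r=0$.

Set $\varrho_n(a)=\rho_n(1)$ and $\varrho_n(b)=h$. These representations converge algebraically. For fixed $n$, the norm $\|\rho_n(d)\|$ grows exponentially in $|d|$, so \eqref{e.growth} shows that $\varrho_n$ is convex-cocompact.

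Letting $n\to\infty$, we see that \eqref{e.growth} also holds with $\gamma_j\in\Delta$. Since $\Delta$ is discrete, the natural homomorphism $\Delta*\langle h\rangle\to\G$ sends only finitely many elements into any bounded set. Its image is thus discrete, and its kernel is finite, hence trivial because the free product is torsion free.

Every element of $\langle\Delta,h\rangle$ is a limit of elements of $\varrho_n(F_2)$. Conversely, if $w_n\in\varrho_n(F_2)$ converges along a subsequence, then \eqref{e.growth} bounds the corresponding $r$, $d_j$ and $\gamma_j$. Along a further subsequence $r$ and the $d_j$ are constant and each $\gamma_j$ converges to an element of $\Delta$, so the limit lies in $\langle\Delta,h\rangle$. The geometric limit is therefore $\Delta*\langle h\rangle\cong\bZ^{l+1}*\bZ$. It strictly contains $\rho_\infty(\bZ)*\langle h\rangle$, the image of the algebraic limit.
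\end{proof}

\end{document}
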